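# Bits from Photons Revisited: Short Proofs of Efficiency and Concavity for Binary Poisson Sensing

Claude

*Autonomous unpublished manuscript*

## Abstract

An oversampled binary image sensor records, at each of its many pixels, only whether the photon count has reached a threshold. Yang, Lu, Sbaiz and Vetterli proved two theorems about this device. With a single-photon threshold, the maximum likelihood estimator (MLE) asymptotically attains the Cramér-Rao lower bound (CRLB) of an unquantized sensor. With any threshold, the log-likelihood function is concave. We give short, self-contained proofs of both theorems at full strength. For the first, we compare the MLE with the clipped count of the same photons. One elementary inequality then replaces the expansions of the estimator and of the binomial probabilities, and it yields explicit remainders for every oversampling factor. For the second, we read the concavity off a single first derivative.

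## I. INTRODUCTION

A detector that reports only "light" or "no light" is a poor photon counter, since it misses every arrival after the first. An array of such detectors does much better. When a fixed amount of light is spread over many pixels, two photons seldom land on the same one, and counting the triggered pixels is almost the same as counting the photons. This principle underlies the digital film sensor proposed by Fossum [1], now usually called the quanta image sensor.

The statistical theory of the sensor was developed by Yang, Lu, Sbaiz and Vetterli [2], and it rests on two theorems. Their Theorem 1 bounds the bias and the mean squared error (MSE) of the MLE, and shows that one-bit quantization costs nothing asymptotically. Their Theorem 2 shows that image reconstruction is a concave maximization problem. In this paper, we simplify the proofs of both.

Yang *et al.* explain their first theorem informally by the rarity of photon collisions. Their formal proof [2, Appendix E], however, works with distributions. It solves for the MLE, expands the resulting logarithm, approximates each binomial probability by a Poisson probability, and estimates the remaining sums. Later analyses of the estimator, by Elgendy and Chan [3] and by Gnanasambandam and Chan [4], use the law of large numbers and the delta method. They let the number of measurements grow at a fixed exposure per measurement, and so do not cover the regime of [2], where the total exposure is fixed. We are not aware of an earlier simplification of the proof in [2].

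Our proof makes the informal explanation in [2] rigorous. It couples a sum of Bernoulli variables with a Poisson variable, a classical device in Poisson approximation [5], [6]. It also describes the MLE through the mean response of the sensor, a property called mean invariance in [4] in the unconstrained case. The simplification comes from combining the two: the loss due to collisions and the nonlinearity of the MLE turn out to be values of one and the same function. No Poisson approximation theorem is needed. For the effect of clipping we use Chernoff's method [7], as does [2].

The second theorem is proved in [2, Appendix G] by rearranging the numerator of a second derivative. It can also be deduced by writing the pixel probabilities as incomplete gamma integrals and invoking the preservation of log-concavity under integration (see, *e.g.*, [8]). A multinomial analogue was obtained in [9] from the theory of Lorentzian polynomials. We need none of these results. Instead, we borrow a textbook device from reliability theory, where the gamma hazard rate is shown to be monotone by inspecting its reciprocal [10], and apply it to both ends of a Poisson sum at once.

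Section II recalls the sensing model. The two proofs then follow.

1. *Estimation performance:* In Section III, we prove Theorem 1 of [2], with smaller tail constants and with explicit $\mathcal{O}(1/K)$ terms that are valid for every oversampling factor $K$.

2. *Image reconstruction:* In Section IV, we prove Theorem 2 of [2], together with the more general lemma on Poisson sums from which it was derived.

Neither proof uses a result from [2] or from any other reference.

## II. IMAGING BY BINARY SENSORS

### A. Light Exposures and One-Bit Measurements

We use the model and notation of [2]. The light field is described by a vector of coefficients $\boldsymbol{c} \in [0,S]^N$, where $S$ is a preset upper limit. The exposures of the $M$ pixels are

$$s_m = \boldsymbol{e}_m^T \boldsymbol{G}\boldsymbol{c}, \qquad 0 \le m < M,$$

where $\boldsymbol{e}_m$ is the $m$th standard basis vector. The matrix $\boldsymbol{G}$ is obtained by integrating a nonnegative interpolation kernel over the pixels, and so its entries are nonnegative.

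The photon counts $Y_m$ are independent Poisson random variables with means $s_m$. For an integer threshold $q \ge 1$, pixel $m$ outputs $b_m = 1$ if $Y_m \ge q$, and $b_m = 0$ otherwise. Writing $\pi_k(s) \stackrel{\text{def}}{=} s^k e^{-s}/k!$, the two outputs have probabilities

$$p_0(s) = \sum_{k=0}^{q-1} \pi_k(s), \qquad p_1(s) = \sum_{k=q}^{\infty} \pi_k(s). \tag{1}$$

### B. Piecewise Constant Light Fields

For a piecewise constant field, each coefficient $c$ is observed by its own block of $K$ pixels, all with exposure $c/K$. Let $K_1$ be the number of ones in the block. The MLE is

$$\widehat{c} \stackrel{\text{def}}{=} \underset{0 \le x \le S}{\arg\max}\; p_1(x/K)^{K_1}\, p_0(x/K)^{K-K_1}, \tag{2}$$

with the convention $0^0 = 1$.

We denote by $Y$ the total number of photons that hit the block. It is a Poisson random variable with mean $c$, whatever the value of $K$. Thus,

$$\mathbb{E}[Y] = \mathbb{E}[(Y-c)^2] = c, \qquad \mathbb{E}[t^Y] = e^{c(t-1)}. \tag{3}$$

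For a sensor without quantization, $Y$ is a sufficient statistic with Fisher information $1/c$. The ideal CRLB is therefore equal to $c$.

## III. PERFORMANCE ANALYSIS

In this section, we set $q = 1$ and study the estimator (2).

### A. The Mean Response and the MLE

*Definition 1 (Mean response):* For $x \ge 0$, let

$$f(x) \stackrel{\text{def}}{=} K p_1(x/K) = K\big(1 - e^{-x/K}\big).$$

The function $f$ is strictly increasing, and $\mathbb{E}[K_1] = f(c)$. Since $1 - v \le e^{-v} \le 1 - v + v^2/2$ for $v \ge 0$, we have

$$0 \le x - f(x) \le \frac{x^2}{2K}. \tag{4}$$

*Lemma 1:* The MLE is unique and satisfies $f(\widehat{c}\,) = \min\{K_1, f(S)\}$.

*Proof:* In the variable $u = f(x) \in [0, f(S)]$, the likelihood in (2) is proportional to $u^{K_1}(K-u)^{K-K_1}$. For $0 < u < K$, the derivative of this function has the sign of $K_1 - u$. ∎

### B. Asymptotic Efficiency of the MLE

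*Theorem 1:* Let $q = 1$ and $0 \le c < S - 2$. For every $K \ge 1$,

$$\mathbb{E}[\widehat{c}\,] = c + \varepsilon_1 + \delta_1, \qquad \mathbb{E}\big[(\widehat{c} - c)^2\big] = c + \varepsilon_2 + \delta_2, \tag{5}$$

where $|\delta_1| \le S^2/K$ and $|\delta_2| \le 2S^3/K$. The terms $\varepsilon_1, \varepsilon_2$ do not depend on $K$, and they satisfy

$$|\varepsilon_1| \le c\, e^{-c}\left(\frac{ec}{S-1}\right)^{S-1}, \qquad |\varepsilon_2| \le 2c^2 e^{-c}\left(\frac{ec}{S-2}\right)^{S-2}. \tag{6}$$

*Remark 1:* This statement contains Theorem 1 of [2]. There, $\delta_1$ and $\delta_2$ are unspecified $\mathcal{O}(1/K)$ terms, and the leading factors $c$ and $2c^2$ in (6) are replaced by the larger $2ec$ and $2c(c+1)$. We do not assume that $S$ is an integer.

The idea is to compare the MLE with the clipped photon count

$$Z \stackrel{\text{def}}{=} \min\{Y, S\}.$$

This is what a saturating sensor (the "SAT" scheme of [2]) would output if it received the very same photons. Passing from $\widehat{c}$ to $Z$ produces $\delta_1$ and $\delta_2$, and passing from $Z$ to $Y$ produces $\varepsilon_1$ and $\varepsilon_2$.

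*Proof:* If $c = 0$, then $Y = \widehat{c} = 0$ almost surely, so we assume $c > 0$. By (3), the identities (5) hold with

$$\begin{aligned}
\delta_1 &= \mathbb{E}[\widehat{c} - Z], & \delta_2 &= \mathbb{E}\big[(\widehat{c} - c)^2 - (Z - c)^2\big], \\
\varepsilon_1 &= \mathbb{E}[Z - Y], & \varepsilon_2 &= \mathbb{E}\big[(Z - c)^2 - (Y - c)^2\big].
\end{aligned}$$

*Quantization.* Every triggered pixel has received a photon, so $K_1 \le Y$. We claim that

$$-(Y - K_1) \;\le\; \widehat{c} - Z \;\le\; \widehat{c} - f(\widehat{c}\,). \tag{7}$$

The upper bound holds because $f(\widehat{c}\,) = \min\{K_1, f(S)\} \le Z$. The lower bound holds because, by Lemma 1, either $\widehat{c} = S \ge Z$ or $\widehat{c} \ge f(\widehat{c}\,) = K_1$. Since $\mathbb{E}[Y - K_1] = c - f(c)$, it follows from (7) and (4) that

$$\mathbb{E}\,|\widehat{c} - Z| \;\le\; \big(c - f(c)\big) + \mathbb{E}\big[\widehat{c} - f(\widehat{c}\,)\big] \;\le\; \frac{S^2}{K}. \tag{8}$$

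This bounds $\delta_1$. It also bounds $\delta_2$, because $x \mapsto (x - c)^2$ is $2S$-Lipschitz on $[0,S]$.

*Clipping.* We have $Z = Y$ unless $Y > S$. In that event $Y > Z = S > c + 2$, and thus

$$0 \le Y - Z \le Y, \qquad 0 \le (Y - c)^2 - (Z - c)^2 \le Y^2 \le 2Y(Y-1). \tag{9}$$

Write $Y_{(1)} = Y$ and $Y_{(2)} = Y(Y-1)$. For $r = 1, 2$, and with $t = (S - r)/c > 1$,

$$\mathbb{E}\big[Y_{(r)} \mathbf{1}_{\{Y > S\}}\big] \le \mathbb{E}\big[Y_{(r)}\, t^{Y - S}\big] = c^r t^{\,r - S} e^{c(t-1)} = c^r e^{-c}\left(\frac{ec}{S - r}\right)^{S - r}, \tag{10}$$

where the first equality comes from differentiating the generating function in (3) $r$ times. Together, (9) and (10) give (6). ∎

### C. Uniformity in the Search Range

The proof of Theorem 1 is complete. As a by-product, the comparison (7) also gives remainders that do not grow with $S$.

*Proposition 1:* In the setting of Theorem 1, suppose that $K \ge S$. Then

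$$|\delta_1| \le \frac{3(c^2 + c)}{K}, \qquad |\delta_2| \le \frac{3(5c^3 + 11c^2 + 3c)}{K}.$$

*Proof:* See the Appendix. ∎

*Remark 2:* In [2], efficiency is expressed as an iterated limit, with $K \to \infty$ followed by $S \to \infty$. By Proposition 1 and (6), the bias tends to $0$ and the MSE tends to $c$ along every sequence with $K \ge S \to \infty$.

## IV. CONCAVITY OF THE RECONSTRUCTION PROBLEM

We now return to an arbitrary threshold $q$ and a general matrix $\boldsymbol{G}$. Given the measurements $\boldsymbol{b} = [b_0, \ldots, b_{M-1}]^T$, the log-likelihood function is

$$l_{\boldsymbol{b}}(\boldsymbol{c}) \stackrel{\text{def}}{=} \sum_{m=0}^{M-1} \log p_{b_m}\big(\boldsymbol{e}_m^T \boldsymbol{G}\boldsymbol{c}\big). \tag{11}$$

We set $\log 0 = -\infty$ and allow concave functions to take this value.

*Lemma 2:* Let $i \ge 0$ be an integer, and let $j \ge i$ be an integer or $\infty$. If $F(s) = \sum_{k=i}^{j} \pi_k(s)$, then $\log F$ is concave on $[0, \infty)$.

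*Proof:* Set $\pi_{-1} = \pi_\infty = 0$. Since $\pi_k' = \pi_{k-1} - \pi_k$, the derivative of $F$ telescopes. (For $j = \infty$, write $F = 1 - \sum_{k<i} \pi_k$.) Hence, for $s > 0$,

$$(\log F)' = \frac{\pi_{i-1}}{F} - \frac{\pi_j}{F}. \tag{12}$$

Each ratio $\pi_k/\pi_n$ is a positive multiple of $s^{k-n}$. So the first fraction in (12) is zero or the reciprocal of a positive combination of positive powers of $s$, and it is nonincreasing. The second is zero or the reciprocal of a positive combination of nonpositive powers of $s$, and it is nondecreasing. Thus $(\log F)'$ is nonincreasing. The concavity extends to $s = 0$ by the continuity of $F$. ∎

*Theorem 2:* For every threshold $q \ge 1$ and all binary measurements $\boldsymbol{b}$, the function $l_{\boldsymbol{b}}(\boldsymbol{c})$ is concave on $[0,S]^N$.

*Proof:* By (1) and Lemma 2, each term of (11) is a concave function on $[0,\infty)$ evaluated at a nonnegative linear form in $\boldsymbol{c}$. ∎

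*Remark 3:* For the one-sided sums $p_0$ and $p_1$, the nonzero fraction in (12) is, respectively, the hazard rate and the reversed hazard rate of a gamma distribution with shape $q$. Their monotonicity is classical [8], [10], and we claim no novelty for it. The use of (12) is that it treats these two cases, and every two-sided sum, in one step and without integrals or second derivatives.

## V. CONCLUSIONS

We gave short proofs of the two theorems of Yang *et al.* on oversampled binary sensing. The efficiency of the MLE follows from comparing it with the clipped photon count, since the function $x - f(x)$ controls the difference in both directions. This argument also gives explicit remainders, which can be made independent of the search range once $K \ge S$. The concavity of the log-likelihood follows from writing the derivative of each pixel's contribution as a difference of two monotone ratios.

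## APPENDIX

### Proof of Proposition 1

Since $\widehat{c} \le S \le K$, inequality (4) and Lemma 1 give $\widehat{c}/2 \le f(\widehat{c}\,) \le K_1 \le Y$. Thus $\widehat{c} \le 2Y$, and it follows from (7) and (4) that

$$|\widehat{c} - Z| \le (Y - K_1) + \frac{2Y^2}{K}.$$

Given $Y$, the photons fall independently and uniformly on the $K$ pixels. A pixel with $n \ge 1$ photons contributes $n - 1 \le \binom{n}{2}$ to $Y - K_1$. Hence $Y - K_1$ is at most the number of pairs of photons that share a pixel, and $\mathbb{E}[Y - K_1 \mid Y] \le \binom{Y}{2}/K$. Consequently,

$$\mathbb{E}\big[\,|\widehat{c} - Z| \;\big|\; Y\big] \le \frac{3Y^2}{K}.$$

Moreover,

$$\big|(\widehat{c} - c)^2 - (Z - c)^2\big| = |\widehat{c} - Z|\,|\widehat{c} + Z - 2c| \le |\widehat{c} - Z|\,(3Y + 2c).$$

Taking expectations, we get $|\delta_1| \le 3\,\mathbb{E}[Y^2]/K$ and $|\delta_2| \le 3\,\mathbb{E}[Y^2(3Y + 2c)]/K$. Substituting the Poisson moments $\mathbb{E}[Y^2] = c^2 + c$ and $\mathbb{E}[Y^3] = c^3 + 3c^2 + c$ completes the proof.
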